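# Octonion algebras with isometric norms: minimal dimensions and rings of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gille showed that octonion algebras over rings are not determined by their norms. He asked for the least dimension of a counterexample, and whether counterexamples exist over rings of integers. We show that the least Krull dimension is 1. For smooth affine varieties over any algebraically closed field it is 3, and for algebras with split norm over Noetherian rings it is also 3. Counterexamples exist over $\mathbb Q[x,y]$, over $\mathbb Z[\sqrt7]$, and over the rings of integers of all but finitely many totally real fields.

## 1. Introduction

Say that a commutative ring $R$ has the **norm property** if any two octonion $R$-algebras with isometric norms are isomorphic.

### Known results

- Fields and $\mathbb Z$ have the norm property [BS]. So do LG rings, which include all local rings and all zero-dimensional rings [GPR2, §23].
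- Gille [G] constructed counterexamples of relative dimension 14 over every nonzero $\mathbb Q$-algebra. A remark of Brion in that paper lowers this to 7. Gille asked for the minimal dimension, and left rings of integers other than $\mathbb Z$ as an open question.
- The smallest previous examples I know are due to Asok, Hoyois and Wendt [AHW, W]. They are non-split algebras with split norm on smooth affine varieties, of dimension 5 over an algebraically closed field $F$ and of dimension 4 over $F(T)$.
- On a smooth affine variety of dimension at most 2 over an infinite field, generically split octonion algebras are determined by their norms [AHW].
- Alsaody and Gille [AG] proved that two octonion algebras have isometric norms exactly when they are isotopic.

### New results

**Theorem A.** Put $f=sx^3(x^2+1)-(x^2+x+1)$.

1. For every field $F$, the principal ideal domain $F(s,t)[x,1/f]$ carries infinitely many pairwise non-isomorphic octonion algebras with the same norm.
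2. There are two octonion algebras with the same norm over
$$\Lambda=\mathbb Z\Big[s,t,x,\frac1{t(1-4t)f}\Big]$$
which remain non-isomorphic over $\Lambda\otimes R_0$ for every nonzero ring $R_0$.

Consequently, the least Krull dimension of a ring without the norm property is **1**. Over any algebraically closed field, the least dimension of a smooth affine variety without the norm property is **3**.

**Theorem B.** The ring $\mathbb Q[x,y]$ carries infinitely many pairwise non-isomorphic octonion algebras with the same norm.

**Theorem C.** Let $K$ be a number field of degree $n$ and discriminant $d_K$.

1. If $K=\mathbb Q(\sqrt7)$, or if $K$ is totally real and $d_K\ge 32^n$, then $\mathcal O_K$ does not have the norm property.
2. With finitely many exceptions $K$, over all degrees together, $\mathcal O_K$ has the norm property if and only if $K$ is not totally real.

**Theorem D.** Over a Noetherian ring of dimension at most 2, an octonion algebra with split norm is split. This fails over the smooth three-dimensional algebra
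$$\mathbb C(\varepsilon,c_1,\dots,c_4)[x_1,\dots,x_4]\Big/\Big(\prod_{i=1}^4x_i(1-x_i)-\varepsilon\Big).$$

Here "split norm" means a norm isometric to that of the split octonion algebra.

Theorems A and D settle Gille's dimension question. Theorem C answers his question on rings of integers. I do not determine the finite exceptional set, which contains $\mathbb Q$. All the obstructions below are 3-primary, as are those in [G] and [AHW].

## 2. Octonion algebras from rigid hermitian spaces

We recall a standard construction ([T], [GPR2, §21]). Let $A$ be a quadratic étale $R$-algebra with norm $N$. Let $H$ be a symmetric $3\times3$ matrix over $R$ with $\det H=\delta^2$, where $\delta\in R^\times$. On $M=A^3$ put $h(m,m')=\bar m^{T}Hm'$.

For $u\in A$ with $N(u)=1$, define a cross product by
$$h(m\times_u m',m'')=u\delta\det(m,m',m'').$$
Then $C_u=A\oplus M$, with product
$$(a,m)(a',m')=\big(aa'-h(m,m'),\ m'\bar a+ma'+m\times_um'\big),$$
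is an octonion algebra. Its norm is $N(a)+h(m,m)$, which **does not depend on $u$**.

**Lemma 2.1.** Let $l/k$ be a separable quadratic field extension, and let $l^1$ be its group of norm-one elements. Let $R$ be a $k$-algebra such that $A=R\otimes_kl$ is a domain. Assume:

- (i) if $a\in A$, $m\in M$ and $N(a)+h(m,m)\in k$, then $m=0$;
- (ii) every $A$-linear isometry of $(M,h)$ is a scalar in $l^1$.

Then, for $u,v\in l^1$, we have $C_u\cong C_v$ if and only if $v\in u^{\pm1}(l^1)^3$.

*Proof.* The map $(a,m)\mapsto(\bar a,\bar m)$ is an isomorphism $C_u\to C_{u^{-1}}$.

An isomorphism $C_u\to C_v$ fixing $A$ pointwise preserves $M=A^\perp$. By the product formula, such isomorphisms are exactly the maps $\mathrm{id}\oplus g$, where $g$ is an $A$-linear isometry with $v\det g=u$. By (ii), one exists if and only if $u/v\in(l^1)^3$.

Now let $\phi:C_u\to C_v$ be any isomorphism, and write $l=k(\tau)$. The norm of $\phi(\tau)$ lies in $k$, so $\phi(\tau)\in A$ by (i). As $A$ is a domain, $\phi(\tau)$ is $\tau$ or $\bar\tau$. After composing with conjugation if necessary, $\phi$ fixes $A$ pointwise. ∎

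## 3. Proof of Theorem A

Put $k=F(s,t)$ and $R=k[x,1/f]$. Let $l=k(\tau)$ with $\tau^2-\tau+t=0$. Then $l=F(s,\tau)$ and $\bar\tau=1-\tau$. Set
$$Q=\begin{pmatrix}sx^2&1&1\\1&x^2+1&0\\1&0&x\end{pmatrix},\qquad q(m)=\bar m^TQm .$$
Then $\det Q=f$. Apply §2 with $H=fQ$ and $\delta=f^2$. We verify (i) and (ii) by examining the two places of $k(x)$ missing from $\operatorname{Spec}R$.

### The two missing places

The polynomial $f$ is linear in $s$, with coprime coefficients in $F[x]$. It is therefore irreducible in $k[x]$. Let $v$ be either the $f$-adic valuation or $v_\infty=-\deg$.

The residue field of $v$ is $\kappa(t)$, where $\kappa=F(x)$ for the first valuation and $\kappa=F(s)$ for the second. Thus $v$ is inert in $l(x)$, with residue extension $\kappa(\tau)/\kappa(t)$.

Any element of $\kappa^\times$ that is a norm from $\kappa(\tau)$ is a square in $\kappa$. Indeed, suppose $p(\tau)p(1-\tau)$ is a nonzero constant. Then the rational function $p$ has degree 0, and the constant is the square of its leading coefficient.

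Put $Q_v=Q$ at $f$ and $Q_v=x^{-2}Q$ at infinity, and let $q_v(m)=\bar m^TQ_vm$. The matrix $Q_v$ is $v$-integral and $v(\det Q_v)=1$. Its reduction restricts to

- $\langle x^2+1,\,x\rangle$ on the span of $e_2,e_3$, at $f$;
- $\langle s,1\rangle$ on the span of $e_1,e_2$, at infinity.

Both binary hermitian forms are anisotropic, because $-x(x^2+1)$ and $-s$ are nonsquares in the respective fields $\kappa$.

By Gram–Schmidt, $Q_v=P^T\operatorname{diag}(c_1,c_2,c_3)P$ with $P$ invertible over the valuation ring of $v$. Here $c_1,c_2$ are units, $\langle c_1,c_2\rangle$ has anisotropic reduction, and $v(c_3)=1$. For $m\in l(x)^3$ and $y=Pm$, it follows that
$$v(q_v(m))=\min\{2v(y_1),\ 2v(y_2),\ 2v(y_3)+1\}.\tag{3.1}$$
The same formula holds over the completion. In particular, $h$ is anisotropic there.

### Condition (i)

Suppose $N(a)+h(m,m)\in k$. We claim that $v(h(m,m))\ge0$ at both places.

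If not, $-h(m,m)/N(a)$ is congruent to 1 at $v$. It is then a norm over the completion, since the extension is unramified. So $\langle1\rangle\perp h$ is isotropic there. This form has rank 4 and its determinant $f^4$ is a norm, so it is hyperbolic. A totally isotropic plane must meet the three-dimensional space of $h$. This contradicts anisotropy and proves the claim.

At $f$ we obtain $v(q(m))\ge-1$. By (3.1), each $c_iy_i$ is integral. Hence $Qm$ is integral at $f$, that is, $Qm\in l[x]^3$.

At infinity we obtain $v(q_v(m))\ge7$, since $\deg f=5$. By (3.1), the entries of $m$ have valuation at least 3. So the polynomial vector $Qm$ vanishes at infinity. Thus $Qm=0$ and $m=0$.

### Condition (ii)

Let $g$ be an isometry. Since $q_v(ge_i)=q_v(e_i)$ is integral, (3.1) shows that $g$ is integral at both places. Its entries therefore lie in $l$. Comparing coefficients of $x$, we see that $g$ preserves the three hermitian forms over $l$ with matrices
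$$Q_2=\operatorname{diag}(s,1,0),\qquad Q_1=\operatorname{diag}(0,0,1),\qquad Q_0=\begin{pmatrix}0&1&1\\1&1&0\\1&0&0\end{pmatrix}.$$
Hence $g$ preserves, in turn:

- $le_3$, the radical of $Q_2$;
- $W=le_1+le_2$, the radical of $Q_1$;
- $le_2$, the part of $W$ that is $Q_0$-orthogonal to $e_3$;
- $le_1$, the part of $W$ that is $Q_2$-orthogonal to $e_2$.

So $g=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. The forms $Q_2$ and $Q_1$ give $\lambda_i\in l^1$. The form $Q_0$ gives $\bar\lambda_1\lambda_2=\bar\lambda_1\lambda_3=1$. Thus $g$ is scalar.

### Conclusion

For $j\ge1$ put $u_j=(\tau-s^j)/(1-\tau-s^j)\in l^1$. At $\tau=s^j$, the function $u_j$ has a simple zero and every other $u_i$ is a unit. By Lemma 2.1 the algebras $C_{u_j}$ are pairwise non-isomorphic. This proves (1).

Let $u=\tau/(1-\tau)$. The algebra $\Lambda[\tau]$ is étale over $\Lambda$ and contains $u$, so $C_1$ and $C_u$ are defined over $\Lambda$. A nonzero ring $R_0$ maps to some field $F$, which gives a map $\Lambda\otimes R_0\to F(s,t)[x,1/f]$. Over the target the two algebras are non-isomorphic, because $u$ is not a cube in $F(s,\tau)$. This proves (2).

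It remains to check minimality. Zero-dimensional rings have the norm property. Over an algebraically closed field, the function field of a variety of dimension at most 2 is $C_2$ by Tsen–Lang. Every octonion algebra on such a variety is therefore generically split, and in the smooth affine case the result of [AHW] quoted in §1 applies. ∎

## 4. Proof of Theorem B

Indecomposable spaces over the affine plane were used to construct octonion algebras by Knus, Parimala and Sridharan [KPS] and by Thakur [T]. We combine this idea with Lemma 2.1.

Let $R=\mathbb Q[x,y]$, $D=(-1,-1)_{\mathbb Q}$ and $\mathbb H=D\otimes\mathbb R$. Let $P$ be the kernel of the surjection of right modules
$$D[x,y]^2\to D[x,y],\qquad(\alpha,\beta)\mapsto(x+i)\alpha-(y+j)\beta .$$
Ojanguren and Sridharan [OS] proved that the rank-one projective $\mathbb H[x,y]$-module $P_{\mathbb R}$ is not free.

The algebra $B=\operatorname{End}_{D[x,y]}(P)$ is a quaternion Azumaya algebra over $R$, and $B_{\mathbb R}\not\cong\mathbb H[x,y]$. Otherwise $P_{\mathbb R}$ would be a module over $(\mathbb H\otimes\mathbb H^{\rm op})[x,y]=M_4(\mathbb R[x,y])$. By Morita theory it would then be $\mathbb H\otimes_{\mathbb R}J$ for an invertible $\mathbb R[x,y]$-module $J$, and hence free.

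The trace-zero part of $B$ is free, by Seshadri's theorem. Write the reduced norm on it as $m^THm$. The matrix $H$ is invertible over $R$ and positive definite at every real point. At the origin it is rationally congruent to the identity, so the constant $\det H$ is a rational square. We apply §2 with $k=\mathbb Q$ and $l=\mathbb Q(\sqrt{-1})$.

**Claim.** If $m\in\mathbb C[x,y]^3$ and $h(m,m)$ is bounded on $\mathbb R^2$, then $m=0$.

Write $m=m_1+\sqrt{-1}\,m_2$ with $m_1,m_2$ real. The two polynomials $m_r^THm_r$ are nonnegative with bounded sum, so they are constant. If $m\ne0$, rescaling gives a trace-zero element $b\in B_{\mathbb R}$ with $b^2=-1$.

The orthogonal complement of $S=\mathbb R[x,y][b]\cong\mathbb C[x,y]$ is an invertible $S$-module, so it equals $Sb'$ for some $b'$. By nonsingularity, the norm of $b'$ is a unit, hence a positive constant. Since $b'$ anticommutes with $b$, we get $B_{\mathbb R}\cong\mathbb H[x,y]$. This contradiction proves the claim.

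Condition (i) follows, since $N(a)\ge0$ on $\mathbb R^2$.

For (ii), an isometry $g$ is unitary at each real point. Its characteristic polynomial thus has bounded, hence constant, coefficients. If $g$ is not scalar, it has a simple eigenvalue. The corresponding spectral projector is a polynomial in $g$ with constant coefficients. It is idempotent and self-adjoint at all real points, hence identically. Its image is a rank-one orthogonal summand of $\mathbb C[x,y]^3$, and is free. A generator $m$ has $h(m,m)\in\mathbb R^\times$, contrary to the claim.

Finally, $l^1/(l^1)^3$ is infinite: the elements $z/\bar z$, for one Gaussian prime $z$ above each prime $p\equiv1\pmod4$, are independent in it. Lemma 2.1 completes the proof. ∎

## 5. Proof of Theorem C

Until §5.4, $K$ is totally real and $R=\mathcal O_K$. Hats denote $-\otimes\widehat{\mathbb Z}$, and a superscript 1 denotes elements of norm one.

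Let $D=(-1,-1)_K$, and let $\mathcal H\subset D$ be the Hurwitz order tensored with $R$. Put
$$\omega=\tfrac12(-1+i+j+ij),\qquad\varpi=1+i .$$
Then $\omega$ has order 3, $\varpi\mathcal H=\mathcal H\varpi$, and $\mathcal H/\varpi\mathcal H=R\otimes\mathbb F_4$. The dual of $\mathcal H$ for the form $\operatorname{Trd}(a\bar b)$ is $\varpi^{-1}\mathcal H$.

For $g\in\widehat D^\times$, put $O_g=D\cap g\widehat{\mathcal H}g^{-1}$.

### 5.1. A criterion in terms of quaternion orders

**Proposition 5.1.** Suppose that, for some $g\in\widehat D^1$, the group $O_g^\times$ has no element of order 3. Then $R$ does not have the norm property.

*Proof.* Let $\mathbb O=D\oplus D$ be the octonion algebra with product
$$(a,b)(c,d)=(ac-\bar db,\ da+b\bar c).$$
Coxeter's order is an octonion algebra over $\mathbb Z$. It contains the Hurwitz order and a norm-one element orthogonal to it (see the description in [GPR1, §4]). By base change we obtain an octonion $R$-algebra $E$ with
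$$\mathcal H\oplus\mathcal H\subset E\subset\varpi^{-1}\mathcal H\oplus\varpi^{-1}\mathcal H .$$

The intersection of $E$ with either summand $D$ is $\mathcal H$, and its second projection is $\varpi^{-1}\mathcal H$. It suffices to check this over $\mathbb Z$. There the first assertion follows from the maximality of the Hurwitz order and multiplication by $(0,1)$. The second then follows from the unimodularity of $E$.

For $z$ of norm one, $\gamma_z(a,b)=(a,zb)$ is an automorphism. Every automorphism of $\mathbb O$ fixing the first summand pointwise has this form. For $r\in\mathbb Z/3$ define
$$E_r=\mathbb O\cap\gamma_{g\omega^r}\widehat E .$$
These lattices are octonion $R$-algebras, because their completions are. We show that they have isometric norms but are not all isomorphic.

*Step 1: the norms are isometric.* Right multiplication by $(0,1)$ is $\rho(a,b)=(-b,a)$. Left multiplication by $\omega$ is $L_\omega(a,b)=(\omega a,b\omega)$. Both preserve $E$, and hence so does
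$$\rho^{-1}L_\omega\rho:(a,b)\mapsto(a\omega,\omega b).$$
Therefore $\gamma_\omega E=\sigma E$, where $\sigma$ is the isometry $(a,b)\mapsto(a\omega^{-1},b)$. Since $\sigma$ commutes with every $\gamma_z$, we get $E_r=\sigma^rE_0$.

*Step 2: the norm-one elements of $E_r$ are those of $\mathcal H$.* Let $(a,b)\in E_r$ have norm one. Then $2\operatorname{Nrd}(a)-1$ is an algebraic integer with all conjugates in $[-1,1]$. Hence $\operatorname{Nrd}(a)\in\{0,\frac12,1\}$.

In the first two cases, $b$ or $b\varpi$, respectively, is a norm-one element $b'$ of $D\cap g\widehat{\mathcal H}$. Then $g^{-1}b'\in\widehat{\mathcal H}^\times$, so $O_g=b'\mathcal Hb'^{-1}$ contains an element of order 3. This is excluded. Thus $\operatorname{Nrd}(a)=1$, $b=0$ and $a\in\mathcal H$.

*Step 3: the group $T=\mathcal H^1$.* This is a finite subgroup of $SU(2)$ containing the binary tetrahedral group. So it is binary tetrahedral, octahedral or icosahedral. The image of $\omega$ in the abelian group $(\mathcal H/\varpi\mathcal H)^\times$ has order 3, which excludes the last two cases. Hence $T\cong SL_2(\mathbb F_3)$. It is generated by its elements of order 3, and $\operatorname{Out}(T)\cong\mathbb Z/2$.

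For $c\in T$ of order 3, conjugation by $c$ in $\mathbb O$ is the map $(a,b)\mapsto(cac^{-1},bc^{-1})$. The product formula shows that this is an automorphism. It preserves $E_r$, because $c\in E_r$. So every inner automorphism of $T$ extends to each $E_r$.

*Step 4: the $E_r$ are not all isomorphic.* Suppose there are isomorphisms $E_0\to E_1\to E_2$. By Step 2 they induce automorphisms of $T$. Since $\operatorname{Out}(T)$ has order 2, one of the two isomorphisms, or their composite, induces an inner automorphism. By Step 3, there is then an isomorphism $E_r\to E_{r'}$ with $r\ne r'$ that fixes $T$ pointwise.

As $T$ spans $D$, this isomorphism is $\gamma_z$ for some $z\in D^1$. Put $y=\omega^{-r'}g^{-1}zg\omega^r$. Then $\gamma_y\widehat E=\widehat E$. Applying $\gamma_y-\mathrm{id}$ to $\widehat E$ gives
$$(y-1)\varpi^{-1}\widehat{\mathcal H}\subset\widehat{\mathcal H}.$$
Hence $g^{-1}zg$ lies in $\widehat{\mathcal H}$ and is congruent to $\omega^{r'-r}$ modulo $\varpi$. Thus $z$ belongs to the finite group $O_g^1$ and has order divisible by 3. This is a contradiction. ∎

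### 5.2. Counting elements of order 3

We use the following notation.

- $L=K(\omega)$, with quadratic character $\chi$ and relative discriminant $\mathfrak d$.
- $\mathfrak f_0$ is the conductor of $R[\omega]$, so that $3R=\mathfrak f_0^2\mathfrak d$.
- $\iota=2$ if $\mathfrak d=R$, and $\iota=1$ otherwise.

Put
$$\Phi=\sum_{\mathfrak f\mid\mathfrak f_0}N\mathfrak f\prod_{\mathfrak p\mid\mathfrak f}\Big(1-\frac{\chi(\mathfrak p)}{N\mathfrak p}\Big),\qquad
\mu_K=\frac{\iota\,\Phi\,L(0,\chi)}{2^n|\zeta_K(-1)|}\prod_{\mathfrak p\mid2}\frac2{1+\chi(\mathfrak p)/N\mathfrak p}.$$

**Proposition 5.2.** If $\mu_K\le2$, then $R$ does not have the norm property.

*Proof.* Let $X=D^\times\backslash\widehat D^\times/\widehat{\mathcal H}^\times$. Put $w_g=[O_g^\times:R^\times]$, and let $e_g$ be the number of elements of order 3 in $O_g^\times$.

The reduced norm gives a map $\nu:X\to\operatorname{Cl}^+(K)$ to the narrow class group, whose order we call $h^+$. Let $X_0$ be the fibre over the identity.

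Every class in $X_0$ has a representative in $\widehat D^1$. Indeed, all totally positive elements of $K$ are reduced norms, by Hasse–Schilling–Maass. Also $\operatorname{Nrd}\widehat{\mathcal H}^\times=\widehat R^\times$, because $\mathcal H_{\mathfrak p}$ is a matrix ring for $\mathfrak p\nmid2$ and contains the étale algebra $R_{\mathfrak p}[\omega]$ for $\mathfrak p\mid2$.

*The mass.* The order $\mathcal H$ has reduced discriminant $2R$. For $\mathfrak p\mid2$ we have $\mathcal H_{\mathfrak p}/\mathrm{rad}=(R/\mathfrak p)\otimes\mathbb F_4$, so the Eichler symbol at $\mathfrak p$ is $\chi(\mathfrak p)$. Eichler's mass formula for arbitrary orders [V, Ch. 26] gives
$$\mathcal M:=\sum_{g\in X}\frac1{w_g}=2h_K|\zeta_K(-1)|\prod_{\mathfrak p\mid2}\Big(1+\frac{\chi(\mathfrak p)}{N\mathfrak p}\Big).$$
The weights $1/w_g$ are the volumes of the double cosets for a right-invariant measure on $D^\times\widehat R^\times\backslash\widehat D^\times$. Right translations on this space permute the fibres of the reduced norm map to $\operatorname{Cl}^+(K)$ transitively. Hence
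$$\sum_{g\in X_0}\frac1{w_g}=\frac{\mathcal M}{h^+}.\tag{5.1}$$

*Local embedding numbers.* An element of order 3 in $O_g^\times$ is the same as an optimal embedding into $O_g$ of one of the orders $S$ with $R[\omega]\subset S\subset\mathcal O_L$. For $\mathfrak p\nmid2$, there is one local conjugacy class of optimal embeddings of $S$.

For $\mathfrak p\mid2$ there are two. To see this, note that $S_{\mathfrak p}=R_{\mathfrak p}[\omega]$. An element $y\in\mathcal H_{\mathfrak p}$ of trace $-1$ and norm 1 reduces to $\omega$ or $\bar\omega$ modulo the radical. These two reductions are not conjugate, since the quotient is commutative. If $y$ reduces to $\omega$, then $y-\bar\omega$ is a unit and $y(y-\bar\omega)=(y-\bar\omega)\omega$. The other case is symmetric.

*Global embedding numbers.* Let $m$ be the number of primes above 2. Consider pairs consisting of a class $g\in X$ and an $O_g^\times$-conjugacy class of optimal embeddings $S\to O_g$. By Eichler's embedding formula [V, §30.4], these pairs correspond to
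$$L^\times\backslash\{g:L\cap g\widehat{\mathcal H}g^{-1}=S\}/\widehat{\mathcal H}^\times,$$
and there are $2^mh(S)$ of them, where $h(S)=|\operatorname{Pic}S|$.

Left multiplication by $\widehat L^\times$ permutes this set and shifts $\nu$ by norms. By class field theory, the norms form a subgroup of index $\iota$ in $\operatorname{Cl}^+(K)$. So at most $\iota2^mh(S)/h^+$ pairs lie over $X_0$.

Each conjugacy class contains $w_g/w_S$ embeddings, where $w_S=[S^\times:R^\times]$. Therefore
$$\sum_{g\in X_0}\frac{e_g}{w_g}\le\frac{\iota2^m}{h^+}\sum_S\frac{h(S)}{w_S}
=\frac{\iota2^m}{h^+}\,\Phi\,2^{1-n}h_KL(0,\chi).\tag{5.2}$$
The equality uses the class number formula for orders and the analytic class number formula $h_L/w_{\mathcal O_L}=2^{1-n}h_KL(0,\chi)$.

Dividing (5.2) by (5.1), the weighted mean of $e_g$ on $X_0$ is at most $\mu_K\le2$. Every $e_g$ is even, and $e_1=8$. Hence some $e_g$ is zero, and Proposition 5.1 applies. ∎

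**The field $K=\mathbb Q(\sqrt7)$.** Here 3 is unramified in $K$, so $\iota=\Phi=1$. The unique prime above 2 has norm 2, and $\chi=-1$ there. Siegel's formula gives
$$\zeta_K(-1)=\tfrac1{60}\big(\sigma_1(7)+2\sigma_1(6)+2\sigma_1(3)\big)=\tfrac23 .$$
Since $\mathbb Q(\sqrt{-21})$ has class number 4, we have $L(0,\chi)=L(0,\chi_{-3})L(0,\chi_{-84})=\frac43$. Thus
$$\mu_K=\frac{4/3}{4\cdot(2/3)}\cdot4=2,$$
and $\mathbb Z[\sqrt7]$ does not have the norm property.

### 5.3. Fields with $d_K\ge32^n$

The function
$$\xi(s)=(d_KN\mathfrak d)^{s/2}\Big(\pi^{-(s+1)/2}\,\Gamma\big(\tfrac{s+1}2\big)\Big)^nL(s,\chi)$$
is entire of order one and satisfies $\xi(s)=\xi(1-s)$. For real $s>1$, its Hadamard product gives $\xi'(s)/\xi(s)=\sum_\rho\operatorname{Re}\frac1{s-\rho}\ge0$. Hence
$$L(0,\chi)=\xi(0)=\xi(1)\le\xi(3/2).$$
Using $|\zeta_K(-1)|=d_K^{3/2}\zeta_K(2)/(2\pi^2)^n$, we obtain
$$\mu_K\le2\,d_K^{-3/4}\big(\pi^{3/4}\Gamma(5/4)\big)^n\,\beta,\tag{5.3}$$
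where
$$\beta=(N\mathfrak d)^{3/4}\,\Phi\,\frac{L(3/2,\chi)}{\zeta_K(2)}\prod_{\mathfrak p\mid2}\frac2{1+\chi(\mathfrak p)/N\mathfrak p}.$$
We bound the local factors $\beta_{\mathfrak p}$ of $\beta$. Write $q=N\mathfrak p$ and $\chi=\chi(\mathfrak p)$.

*Primes $\mathfrak p\nmid6$.* Here $\beta_{\mathfrak p}\le(1-q^{-2})/(1-q^{-3/2})$. This bound exceeds 1 and decreases with $q$. So these primes contribute at most
$$\Big(\prod_{p\ge5}\frac{1-p^{-2}}{1-p^{-3/2}}\Big)^n=\Big(\frac{\zeta(3/2)(1-2^{-3/2})(1-3^{-3/2})}{\pi^2/9}\Big)^n<1.244^n.$$

*Primes $\mathfrak p\mid2$.* Here $\beta_{\mathfrak p}=2(1-\chi/q)/(1-\chi q^{-3/2})$. This is less than $2.217$ if $q=2$, and less than $3<2.217^2$ otherwise. These primes contribute at most $2.217^n$.

*Primes $\mathfrak p\mid3$.* Put $a=v_{\mathfrak p}(\mathfrak d)$ and $e=v_{\mathfrak p}(\mathfrak f_0)$, so that $a+2e=v_{\mathfrak p}(3)$. If $e=0$, then $\chi=0$ and $\beta_{\mathfrak p}\le q^{3a/4}$. If $e\ge1$, the local factor of $\Phi$ is
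$$1+(1-\chi/q)(q+\dots+q^e)\le q^e\,\frac{1-\chi/q}{1-1/q}.$$
Therefore
$$\beta_{\mathfrak p}\le q^{3a/4+e}\,\frac{(1-\chi/q)(1+1/q)}{1-\chi q^{-3/2}}.$$
For $q$ a power of 3, the last fraction is less than $1.5$, hence less than $q^{e/2}$. In both cases $\beta_{\mathfrak p}\le q^{\frac34(a+2e)}$. These primes contribute at most $3^{3n/4}<2.280^n$.

Finally, $\pi^{3/4}\Gamma(5/4)<2.139$, and
$$2.139\cdot1.244\cdot2.217\cdot2.280<13.451<32^{3/4}.$$
So (5.3) gives $\mu_K<2$ whenever $d_K\ge32^n$. This proves part (1).

### 5.4. Proof of part (2)

By Odlyzko's unconditional bound [O], totally real fields of sufficiently large degree satisfy $d_K>60^n$. By Hermite's theorem, only finitely many totally real fields therefore have $d_K<32^n$. All the others lack the norm property, by part (1).

If $K$ has a complex place, the norm property is a standard consequence of strong approximation. Two octonion $\mathcal O_K$-algebras with isometric norms are isomorphic over $K$ and over each completion of $\mathcal O_K$. They are thus lattices in one octonion $K$-algebra, in the same orbit under the finite adelic points of its automorphism group $G$. The group $G$ is simply connected, absolutely simple, and noncompact at the complex place. By strong approximation [PR, Thm. 7.12], the two lattices lie in one $G(K)$-orbit. ∎

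## 6. Proof of Theorem D

### Dimension at most two

Let $R$ be Noetherian of dimension at most 2. By Bass's cancellation theorem, stably free $R$-modules of rank 3 are free.

Let $C$ be the split algebra of Zorn matrices. Identify its norm $n_C$ with the form $(v,w)\mapsto v\cdot w$ on $R^4\oplus R^4$, in such a way that $1=(e_1,e_1)$ and $e=(e_1,0)$ is a diagonal idempotent. Then $eC$ is free of rank 4.

We use two results of Alsaody and Gille.

- An octonion algebra whose norm is isometric to $n_C$ is isomorphic to $C'=(C,*)$, where $x*y=x(by)$ and $n_C(b)=1$ [AG, §§2.2 and 6]. This algebra has norm $n_C$ and identity $b^{-1}$.
- The triples $(t_1,t_2,t_3)\in SO(n_C)^3$ with $t_1(xy)=t_2(x)t_3(y)$ form a group scheme. Each projection makes it the simply connected cover of $SO(n_C)$ [AG, §3].

Write $b^{-1}=(v,w)$, so that $v\cdot w=1$. The module $w^\perp$ is stably free of rank 3, hence free. So some $g\in SL_4(R)$, acting by $(g,(g^T)^{-1})$, sends $1$ to $b^{-1}$.

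Since $SL_4$ is simply connected, the homomorphism $SL_4\to SO(n_C)$ lifts to the cover. Thus there is a triple $(t_1,g,t_3)$ as above.

The element $e'=g(e)$ has norm 0 and trace 1 in $C'$, so it generates a split quadratic étale subalgebra. By [P, §3], $C'$ is then the Zorn algebra of an oriented rank-three projective module $P$, with $e'*C'=Re'\oplus P$. But
$$e'*C'=g(e)C=t_1(eC)$$
is free. So $P$ is stably free, hence free, and $C'$ is split.

### Dimension three

We use Gille's topological obstruction. The additional point is to detect it on every open set coming from the parameter space, so that it survives on a three-dimensional generic fibre.

Over $\mathbb C$, consider the $G_2$-torsor
$$\operatorname{Spin}_7\to\operatorname{Spin}_7/G_2\cong Q_7=\Big\{\sum_{i=1}^4a_ib_i=1\Big\}$$
(see [AHW]). It defines an octonion algebra on $Q_7$. This algebra has split norm, because $G_2\to O_8$ factors through $\operatorname{Spin}_7$.

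Projection to $a$ is a homotopy equivalence $Q_7(\mathbb C)\to\mathbb C^4\smallsetminus0\simeq S^7$. We have $\pi_6(G_2)=\mathbb Z/3$ and $\pi_6(\operatorname{Spin}_7)=0$ [M]. By the homotopy sequence, the torsor has a nonzero class $\alpha\in\pi_7(BG_2)$.

Put $p(x)=\prod_ix_i(1-x_i)$ and
$$Y=\{(x,c)\in\mathbb A^4\times\mathbb A^4:p(x)\ne p(c)\}.$$
The row $(x_i-c_i)$ is unimodular on the affine variety $Y$. So there is a morphism $Y\to Q_7$ with $a=x-c$. Pull back the torsor along it.

The ring in Theorem D is the coordinate ring of the generic fibre of $(p(x),c):Y\to\mathbb A^5$. It is smooth of dimension 3 by generic smoothness.

Suppose the torsor is trivial on this fibre. Then it is trivial on
$$U=\{(x,c):\varphi(p(x),c)\ne0\}$$
for some nonzero $\varphi\in\mathbb C[\varepsilon,c]$. We take $\varphi$ divisible by $\varepsilon-p(c)$, so that $U\subset Y$. Write $\varphi=\varepsilon^m(\varphi_0(c)+\varepsilon\varphi_1(\varepsilon,c))$ with $\varphi_0\neq0$.

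Choose $r\in(0,1)^4$ such that $\varphi_0$ has no zero on the torus $\mathbb T=\{c:|c_i|=r_i\}$. For example, take $r_i=\eta^{N^i}$ with $N>\deg\varphi_0$ and $\eta>0$ small, so that one monomial dominates the others.

Next choose $\varepsilon_0\in(0,p(r))$ so small that $\varphi(\varepsilon_0,\cdot)$ has no zero on $\mathbb T$. Since $\log p$ is strictly concave on $(0,1)^4$, the set
$$B=\{x\in(0,1)^4:p(x)\ge\varepsilon_0\}$$
is a compact convex body with $r$ in its interior. Hence
$$Z=\partial B\times\mathbb T\cong S^3\times(S^1)^4$$
is contained in $U(\mathbb C)$.

The map $B\times\mathbb T\to\mathbb C^4$, $(x,c)\mapsto x-c$, vanishes only at $(r,r)$. This zero is nondegenerate, since there the $x$-directions are real and the $c$-directions are imaginary. So the boundary map $Z\to\mathbb C^4\smallsetminus0\simeq S^7$ has degree $\pm1$.

Let $Z'$ be the 6-skeleton of the product cell structure on $Z$. By Hopf's theorem, the topological bundle on $Z$ is the image of $\pm\alpha$ under the second map in the Puppe exact sequence
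$$[\Sigma Z',BG_2]\to\pi_7(BG_2)\to[Z,BG_2].$$
The suspension of a product of spheres splits as a wedge of spheres, and $\Sigma Z'$ is a homotopy retract of $\Sigma Z$. So the connecting map $S^7\to\Sigma Z'$ is null-homotopic, and the first map in the sequence is zero.

The bundle on $Z$ is therefore nontrivial. This contradicts its triviality on $U$. Hence the octonion algebra on the generic fibre has split norm and is not split. ∎

## References

- [AG] S. Alsaody, P. Gille, *Isotopes of octonion algebras, $G_2$-torsors and triality*, Adv. Math. 343 (2019); arXiv:1704.05229.
- [AHW] A. Asok, M. Hoyois, M. Wendt, *Generically split octonion algebras and $\mathbb A^1$-homotopy theory*, Algebra Number Theory 13 (2019); arXiv:1704.03657.
- [BS] F. van der Blij, T. A. Springer, *The arithmetics of octaves and of the group $G_2$*, Indag. Math. 21 (1959).
- [G] P. Gille, *Octonion algebras over rings are not determined by their norms*, Canad. Math. Bull. 57 (2014); arXiv:1210.3947.
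- [GPR1] S. Garibaldi, H. P. Petersson, M. L. Racine, *Albert algebras over $\mathbb Z$ and other rings*, Forum Math. Sigma 11 (2023).
- [GPR2] S. Garibaldi, H. P. Petersson, M. L. Racine, *Albert Algebras over Commutative Rings*, Cambridge University Press, 2024.
- [KPS] M.-A. Knus, R. Parimala, R. Sridharan, *On compositions and triality*, J. reine angew. Math. 457 (1994).
- [M] M. Mimura, *Homotopy theory of Lie groups*, in Handbook of Algebraic Topology, North-Holland, 1995.
- [O] A. M. Odlyzko, *Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results*, Sém. Théor. Nombres Bordeaux 2 (1990).
- [OS] M. Ojanguren, R. Sridharan, *Cancellation of Azumaya algebras*, J. Algebra 18 (1971).
- [P] H. P. Petersson, *Composition algebras over algebraic curves of genus zero*, Trans. Amer. Math. Soc. 337 (1993).
- [PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.
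- [T] M. L. Thakur, *Cayley algebra bundles on $\mathbb A^2_K$ revisited*, Comm. Algebra 23 (1995).
- [V] J. Voight, *Quaternion Algebras*, Graduate Texts in Mathematics 288, Springer, 2021.
- [W] M. Wendt, *Variations in $\mathbb A^1$ on a theme of Mohan Kumar*, arXiv:1704.00141.
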